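\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\begin{document}
\title[Spherical derivatives of iterates]{Spherical derivatives of iterates of entire functions via Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bergweiler, Yao and Zheng showed that, near a point of the Julia set, the supremum of the
spherical derivative and the spherical area of the iterates of an entire function grow at
least like the logarithm of the iterated maximum modulus. We obtain both estimates from one
short lemma based on Montel's theorem. Neither periodic points nor the fast escaping set are
used. We also give a short proof that, for transcendental functions, points with infinite
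Lyapunov exponent are dense in the Julia set.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
Throughout, $f$ is an entire function which is not a polynomial of degree at most~$1$.
Its Julia set $J(f)$ consists of the points that have no neighborhood in which the iterates
$f^n$ are normal. For an entire function $g$ and an open set $U\subset\C$ we write
\[
g^\#(z)=\frac{|g'(z)|}{1+|g(z)|^2}
\quad\text{and}\quad
\mu(U,g)=\sup_{z\in U}g^\#(z).
\]
By Marty's criterion, $\mu(U,f^n)$ cannot stay bounded if $U$ meets $J(f)$.
Bergweiler, Yao and Zheng~\cite[Theorem~1.1]{BYZ} made this quantitative in terms of the
maximum modulus $M(r,f)=\max_{|z|=r}|f(z)|$ and its iterates, which are given by
$M^0(r,f)=r$ and $M^{n+1}(r,f)=M(M^n(r,f),f)$.

\begin{theorem}\label{thm-mu}
Suppose that the open set $U$ meets $J(f)$ and that $R>0$. Then there is $m\in\N$ with
\[
\mu(U,f^n)\geq\log M^{n-m}(R,f)\quad\text{for all } n\geq m.
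\]
\end{theorem}

For transcendental $f$ they obtained the same bound for the normalized spherical area
\[
S(U,g)=\frac1\pi\int_U g^\#(z)^2\,dx\,dy;
\]
see~\cite[Theorem~1.2]{BYZ}. This settled a question of Yao, Sun and Xuan~\cite{YSX}.
Our argument does not distinguish between polynomials and transcendental functions.

\begin{theorem}\label{thm-S}
Suppose that the open set $U$ meets $J(f)$ and that $R>0$. Then there is $m\in\N$ with
\[
S(U,f^n)\geq\log M^{n-m}(R,f)\quad\text{for all } n\geq m.
\]
\end{theorem}

The purpose of this note is to simplify the proofs of these theorems.
In~\cite{BYZ}, Theorem~\ref{thm-mu} is proved by comparing two special orbits starting in~$U$.
One is bounded, and comes from Baker's theorem~\cite{Baker} on the density of repelling
periodic points. The other is fast escaping, and comes from the theorem that $J(f)$ is the
boundary of the fast escaping set~\cite{BH,RS}. Theorem~\ref{thm-S} has a separate and longer
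proof there. It involves a periodic point, the blowing-up property of $J(f)$, the Nevanlinna
and Ahlfors--Shimizu characteristics, and Hadamard convexity.

Our observation is that neither orbit is needed. It is enough that $\log|f^n|$ has a suitable
upper bound on a fixed small disk and attains six times this bound at some nearby point. The
bound may itself grow like the logarithm of the iterated maximum modulus, and the point may
depend on~$n$. This much follows quickly from non-normality (Lemma~\ref{la-main}). Harnack's
inequality then gives Theorem~\ref{thm-mu}, and Green's formula gives Theorem~\ref{thm-S}.
No result of iteration theory is quoted in these proofs, and the deepest tool is Montel's theorem.

The function-theoretic steps are known in essence, but we prove them in full.
Lemma~\ref{la-growth} is a crude form of~\cite[Lemma~2.3]{BYZ}. Its proof follows P\'olya's
use~\cite{Polya} of Bohr's covering theorem; see~\cite[Section~5]{BDF} for a similar use of
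normal families. The application of Harnack's inequality at the boundary of a disk is taken
from~\cite[p.~303]{BE} and~\cite[Lemma~3.1]{BYZ}. Estimates of this kind go back to Clunie and
Hayman~\cite{CH}.

Theorem~\ref{thm-mu} also leads to a short proof of the following result
\cite[Theorem~1.4]{BYZ} on the Lyapunov exponent
$\chi(f,z)=\lim_{n\to\infty}\frac1n\log (f^n)^\#(z)$.

\begin{theorem}\label{thm-chi}
If $f$ is transcendental, then every open set $U$ that meets $J(f)$ contains a point
$z\in J(f)$ with $\chi(f,z)=\infty$.
\end{theorem}

As in~\cite{BYZ}, we let an orbit pass through regions of stronger and stronger expansion.
There these regions come from a theorem on multipliers of periodic points~\cite{B05} and are
linked by the Ahlfors islands theorem. We find them all in one disk by Zalcman's
rescaling~\cite{Zalcman}, used in the manner of Schwick~\cite{Schwick}, so that no links are
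required. The results of~\cite{BYZ} on functions with a logarithmic singularity are not
considered here.

\section{Background from function theory}\label{prelim}
We write $D(a,r)=\{z\colon|z-a|<r\}$. Montel's theorem says that the holomorphic functions on
a domain which omit $0$ and $1$ form a normal family, the limit $\infty$ being allowed.
We use it in the following form.

\begin{lemma}\label{la-montel}
For a disk $D$ and $\rho>0$, let $\mathcal F(D,\rho)$ consist of the holomorphic functions
$g\colon D\to\C$ whose image contains no circle $\{|w|=t\}$ with $t\geq\rho$.
Then $\mathcal F(D,\rho)$ is normal.
\end{lemma}
\begin{proof}
Each such $g$ omits values $\alpha$ and $\beta$ with $|\alpha|=\rho$ and $|\beta|=2\rho$.
The functions $(g-\alpha)/(\beta-\alpha)$ omit $0$ and $1$, and the pairs $(\alpha,\beta)$ lie
in a compact set on which $\alpha\neq\beta$.
\end{proof}

We abbreviate $M(r)=M(r,f)$ and $M^n(r)=M^n(r,f)$. Write $f(z)=a_0+a_1z+z^2h(z)$ with $h$
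entire. Since $h\not\equiv0$, the function $M(r,h)$ is positive and non-decreasing for $r>0$,
and $M(r)\sim r^2M(r,h)$ as $r\to\infty$. Hence there is $R_0\geq e$ such that
\begin{equation}\label{eq-M}
M(r)\geq r^{3/2}
\quad\text{and}\quad
M(tr)\geq\tfrac12t^2M(r)
\quad\text{for } r\geq R_0,\ t\geq1.
\end{equation}

\begin{lemma}\label{la-growth}
There is an absolute constant $K\geq 2$ such that $M(Kr,f^n)\geq M^n(r)$ for $r\geq R_0$ and
$n\geq0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{la-montel}, the functions $g\in\mathcal F(D(0,1),1)$ with $|g(0)|\leq1$ are
locally uniformly bounded. Choose $K\geq2$ such that all of them satisfy $M(1/2,g)<K/8$.

For $r\geq R_0$, the function $g(z)=f(Krz)/(KM(r))$ has $|g(0)|\leq1$, while
$M(1/2,g)\geq K/8$ by~\eqref{eq-M} with $t=K/2$. So $g\notin\mathcal F(D(0,1),1)$. This means
that $f(D(0,Kr))$ contains a circle about $0$ of radius at least $KM(r)$. Therefore
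\[
M(Kr,f^{n+1})\geq M(KM(r),f^n).
\]
As $M(r)\geq R_0$, the lemma follows by induction on $n$, the case $n=0$ being trivial.
\end{proof}

Finally we recall two consequences of Poisson's formula. Let $u\geq0$ be continuous on
$\overline{D(c,\rho)}$ and let $d=|z-c|<\rho$. If $u$ is harmonic in $D(c,\rho)$, we have
Harnack's inequality
\begin{equation}\label{eq-harnack}
u(z)\geq\frac{\rho-d}{\rho+d}\,u(c).
\end{equation}
If $u$ is subharmonic in $D(c,\rho)$, then
\begin{equation}\label{eq-poisson}
u(z)\leq\frac{\rho+d}{\rho-d}\cdot\frac1{2\pi}\int_0^{2\pi}u(c+\rho e^{i\theta})\,d\theta .
\end{equation}

\section{Proof of Theorem~\ref{thm-mu}}\label{proof-mu}
Since $M^n(R)$ increases with $R$, it suffices to prove Theorems~\ref{thm-mu} and~\ref{thm-S}
for $R\geq R_0$. We fix such an $R$ and put $L_n=\log M^n(R)$. By~\eqref{eq-M},
\begin{equation}\label{eq-L}
L_n\geq1\quad\text{and}\quad L_{n+1}\geq\tfrac32L_n\quad\text{for } n\geq0.
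\end{equation}

\begin{lemma}\label{la-main}
Suppose that the open set $U$ meets $J(f)$. Then there are $k\in\N$, $a\in U$ and
$0<\varepsilon<r\leq1/2$ with $D(a,3r)\subset U$ such that, for every $n\geq0$, the function
$g=f^{n+k}$ satisfies
\begin{align}
\log|g(z)|&\leq L_n &&\text{for all } z\in\overline{D(a,\varepsilon)},\label{eq-small}\\
\log|g(b)|&\geq 6L_n &&\text{for some } b\in D(a,r).\label{eq-large}
\end{align}
\end{lemma}
\begin{proof}
Take $z_0\in J(f)$ and $0<r\leq1/2$ with $D(z_0,4r)\subset U$, and put $D=D(z_0,r/2)$.
The iterates of $f$ which map $D$ into $\C\setminus D(0,R)$ form a normal family in~$D$. So do
those which lie in $\mathcal F(D,KM^5(R))$. Since $z_0\in J(f)$, some iterate $f^k$ belongs to
neither family.

As $f^k$ is not in the first family, it maps some closed disk
$\overline{D(a,\varepsilon)}\subset D$ into $D(0,R)$. The maximum principle now
gives~\eqref{eq-small}. Note that $D\subset D(a,r)$ and $D(a,3r)\subset U$.

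As $f^k$ is not in the second family, $f^k(D)$ contains a circle about $0$ of radius at least
$KM^5(R)$. By Lemma~\ref{la-growth}, we have $|f^n|\geq M^{n+5}(R)$ at some point of this
circle. This gives~\eqref{eq-large}, since $L_{n+5}\geq(3/2)^5L_n\geq6L_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mu}]
Let $n\geq0$ and use the notation of Lemma~\ref{la-main}. The closed set
$\{z\in\C\colon|g(z)|\leq1\}$ is non-empty by Liouville's theorem. Let $\xi$ be a point of it
nearest to $b$, and put $\rho=|\xi-b|>0$. Then $|g(\xi)|=1$, and $\log|g|$ is positive and
harmonic in $D(b,\rho)$. By~\eqref{eq-harnack} and~\eqref{eq-large},
\begin{equation}\label{eq-cone}
\log|g(z)|\geq3L_n\left(1-\frac{|z-b|}{\rho}\right)\quad\text{for } z\in D(b,\rho).
\end{equation}
If $\rho\geq2r$, then taking $z=a$ contradicts~\eqref{eq-small}. Thus $\rho<2r\leq1$ and
$\xi\in D(a,3r)\subset U$.

Both sides of~\eqref{eq-cone} vanish at~$\xi$. Comparing their derivatives at $\xi$ in the
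direction of $b$, we find that $|g'(\xi)/g(\xi)|\geq3L_n/\rho$. Hence
\[
\mu(U,f^{n+k})\geq g^\#(\xi)=\frac{|g'(\xi)|}{2}\geq\frac{3L_n}{2\rho}\geq L_n ,
\]
which is the assertion with $m=k$.
\end{proof}

\section{Proof of Theorem~\ref{thm-S}}\label{proof-S}
\begin{proof}[Proof of Theorem~\ref{thm-S}]
We keep the notation of Lemma~\ref{la-main}. The function $u=\frac12\log(1+|g|^2)$ is smooth
and non-negative, and $\Delta u=2(g^\#)^2$. Let $I(t)$ be its mean value on the circle
$|z-a|=t$. Green's formula yields the Ahlfors--Shimizu identity
\begin{equation}\label{eq-green}
tI'(t)=\frac1{2\pi}\int_{D(a,t)}\Delta u\,dx\,dy=S(D(a,t),g).
\end{equation}
From~\eqref{eq-small} we get $I(\varepsilon)\leq L_n+\frac12\log2\leq\frac32L_n$.
From~\eqref{eq-poisson} and~\eqref{eq-large} we get $I(2r)\geq\frac13u(b)\geq2L_n$. Thus
\[
\frac12L_n\leq I(2r)-I(\varepsilon)
=\int_\varepsilon^{2r}S(D(a,t),g)\,\frac{dt}{t}
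\leq S(U,f^{n+k})\log\frac{2r}{\varepsilon}.
\]
Choose $l\in\N$ with $(3/2)^l\geq2\log(2r/\varepsilon)$, noting that $r$ and $\varepsilon$ do
not depend on~$n$. Then~\eqref{eq-L} shows that $S(U,f^{n+k})\geq L_{n-l}$ for $n\geq l$,
which is the assertion with $m=k+l$.
\end{proof}

\begin{remark}
The matching upper bound~\cite[Theorem~1.3]{BYZ} also follows from~\eqref{eq-green}, now with
$a=0$ and $g=f^n$. If $U$ is bounded, take $R\geq R_0$ with $U\subset D(0,R/e^2)$. Then
$2S(U,f^n)\leq I(R)-I(R/e^2)\leq\frac32L_n$, so that $S(U,f^n)\leq\log M^n(R)$ for all~$n$.
\end{remark}

\section{Proof of Theorem~\ref{thm-chi}}\label{proof-chi}
In this section $f$ is transcendental, and we quote two more classical facts. First, $J(f)$ has
no isolated points; see~\cite{B93}. Second, for a non-constant entire function, all but at most
two values in $\C$ have a simple preimage. If the function is transcendental, then all but at
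most two values have infinitely many simple preimages. These statements follow from
Nevanlinna's second main theorem; see~\cite[Chapter~2]{Hayman}.

\begin{lemma}\label{la-disks}
Suppose that the open set $U$ meets $J(f)$. Then there is a closed disk $Q\subset U$ such that
for each $j\in\N$ there are a closed disk $B_j\subset Q$ and $N_j\in\N$ with
\[
f^{N_j}(B_j)\supset Q
\quad\text{and}\quad
\log|(f^{N_j})'|\geq jN_j\ \text{ on } B_j.
\]
\end{lemma}
\begin{proof}
Choose $z_0\in U\cap J(f)$ with at least three simple preimages under~$f$.
Since $\log M(r)/\log r\to\infty$, we have $L_{n+1}/L_n\to\infty$. So Theorem~\ref{thm-mu}
gives $\frac1n\log\mu(V,f^n)\to\infty$ for every open neighborhood $V$ of~$z_0$. Hence there are
points $z_j\to z_0$ and iterates $g_j=f^{n_j}$, with $n_j\geq1$, such that
\begin{equation}\label{eq-super}
\frac1{n_j}\log g_j^\#(z_j)\to\infty.
\end{equation}

We carry out Zalcman's rescaling explicitly, since we need a bound for the scale.
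Put $\delta_j=g_j^\#(z_j)^{-1/2}$, and let $w_j$ maximize $(\delta_j-|z-z_j|)g_j^\#(z)$ on
$\overline{D(z_j,\delta_j)}$. With $s_j=\delta_j-|w_j-z_j|$ and $\rho_j=1/g_j^\#(w_j)$ we have
\[
\frac{s_j}{\rho_j}\geq\frac1{\delta_j}\to\infty,\qquad
\frac1{\rho_j}\geq g_j^\#(z_j),\qquad
g_j^\#\leq\frac2{\rho_j}\ \text{ on } D(w_j,s_j/2).
\]
By Marty's criterion we may assume that $g_j(w_j+\rho_j\zeta)$ converges locally uniformly in
$\C$ to a function $G(\zeta)$. As $G^\#(0)=1$, this limit is non-constant, and it is entire by
Hurwitz's theorem. With $N_j=n_j+1$ it follows that
\[
H_j(\zeta):=f^{N_j}(w_j+\rho_j\zeta)\to H(\zeta):=f(G(\zeta))
\]
locally uniformly.

One of the simple preimages of $z_0$ under $f$ has a simple preimage $\zeta_0$ under~$G$. Then
$H(\zeta_0)=z_0$ and $H'(\zeta_0)\neq0$. Let $B$ be a closed disk about $\zeta_0$ with
$H'\neq0$ on $B$ and $H\neq z_0$ on~$\partial B$. By Rouch\'e's theorem there is a closed disk
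$Q\subset U$ about $z_0$ with $H_j(B)\supset Q$ for large~$j$. There is also $c>0$ with
$|H_j'|\geq c$ on $B$ for large~$j$.

Put $B_j=w_j+\rho_jB$. Since $w_j\to z_0$ and $\rho_j\to0$, we have
$B_j\subset Q\subset f^{N_j}(B_j)$ for large $j$, as well as
$|(f^{N_j})'|\geq c/\rho_j\geq c\,g_j^\#(z_j)$ on~$B_j$. By~\eqref{eq-super}, a subsequence has
the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chi}]
Take $B_j$ and $N_j$ from Lemma~\ref{la-disks}. By the chain rule, $(f^s)'$ has no zero in
$B_j$ for $0\leq s<N_j$. So there are constants $c_j$ with
\[
\log(f^s)^\#\geq js-c_j\quad\text{on } B_j,\quad\text{for } 0\leq s<N_j .
\]
Let $(j(i))_{i\geq0}$ be a sequence in $\N$ which tends to $\infty$ so slowly that
$c_{j(i)}\leq i$ for large~$i$. Put $T_0=0$ and $T_{i+1}=T_i+N_{j(i)}$. Since
$f^{N_{j(i)}}(B_{j(i)})\supset B_{j(i+1)}$, the nested compact sets
\[
\{z\colon f^{T_i}(z)\in B_{j(i)}\text{ for } 0\leq i\leq p\},\qquad p\geq0,
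\]
are non-empty. Let $z\in U$ be a point in their intersection.

For $T_i\leq n<T_{i+1}$ put $\lambda_n=j(i)$, and note that $i\leq n$. For large $n$ we obtain
\[
\log(f^n)^\#(z)=\log|(f^{T_i})'(z)|+\log(f^{n-T_i})^\#(f^{T_i}(z))
\geq\sum_{\nu=0}^{n-1}\lambda_\nu-n .
\]
As $\lambda_\nu\to\infty$, this gives $\chi(f,z)=\infty$. Finally, $z\in J(f)$ by Marty's
criterion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Baker}
I.~N. Baker, Repulsive fixpoints of entire functions.
Math. Z. 104 (1968), 252--256.
\bibitem{B93}
W. Bergweiler, Iteration of meromorphic functions.
Bull. Amer. Math. Soc. (N.S.) 29 (1993), 151--188.
\bibitem{B05}
W. Bergweiler, Quasinormal families and periodic points.
In: Complex Analysis and Dynamical Systems II. Contemp. Math. 382 (2005), 55--63.
\bibitem{BDF}
W. Bergweiler, D. Drasin and A. Fletcher, The fast escaping set for quasiregular mappings.
Anal. Math. Phys. 4 (2014), 83--98.
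\bibitem{BE}
W. Bergweiler and A. Eremenko, A property of the derivative of an entire function.
Ann. Acad. Sci. Fenn. Math. 37 (2012), 301--307.
\bibitem{BH}
W. Bergweiler and A. Hinkkanen, On semiconjugation of entire functions.
Math. Proc. Cambridge Philos. Soc. 126 (1999), 565--574.
\bibitem{BYZ}
W. Bergweiler, X. Yao and J. Zheng, Lyapunov exponents and related concepts for entire
functions. arXiv:1607.01271 (2016).
\bibitem{CH}
J. Clunie and W.~K. Hayman, The spherical derivative of integral and meromorphic functions.
Comment. Math. Helv. 40 (1966), 117--148.
\bibitem{Hayman}
W.~K. Hayman, Meromorphic Functions. Clarendon Press, Oxford, 1964.
\bibitem{Polya}
G. P\'olya, On an integral function of an integral function.
J. London Math. Soc. 1 (1926), 12--15.
\bibitem{RS}
P.~J. Rippon and G.~M. Stallard, Fast escaping points of entire functions.
Proc. London Math. Soc. (3) 105 (2012), 787--820.
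\bibitem{Schwick}
W. Schwick, Repelling periodic points in the Julia set.
Bull. London Math. Soc. 29 (1997), 314--316.
\bibitem{YSX}
X. Yao, D. Sun and Z. Xuan, A new geometric characterization of the Julia set.
arXiv:1512.05144 (2015).
\bibitem{Zalcman}
L. Zalcman, A heuristic principle in complex function theory.
Amer. Math. Monthly 82 (1975), 813--817.
\end{thebibliography}
\end{document}
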